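\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pot}[1]{\mathcal{L}_{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
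\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bv}{\mathbf{v}}
\numberwithin{equation}{section}

\begin{document}

\title[Locally Toeplitz matrices and periods]
{Locally Toeplitz matrices and periods.\\
The mother-body conjecture for generic entire symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shapiro conjectured that the eigenvalues of a generic banded matrix with
slowly varying diagonals have a limiting distribution carried by
finitely many analytic arcs. He proved this for discrete Schr\"odinger
operators whose potential has monotone imaginary part and a suitable
univalent extension. We prove the conjecture for generic symbols with
entire coefficients and arbitrary bandwidth. We also obtain convergence
to a measure on finitely many arcs for almost every polynomial symbol of
any given degree, and for Schr\"odinger operators whose polynomial
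potential satisfies two explicit open conditions. Neither monotonicity
nor univalence is assumed.

Up to a constant, the potential of the limit is locally the maximum of
the real parts of finitely many periods of the spectral curve. The proof
uses no WKB solutions. We show that the transfer matrix is essentially a
function of the periods, and that this function is almost periodic and
almost homogeneous. These two properties determine the form of its
growth rate.
\end{abstract}

\maketitle

\section{Locally Toeplitz matrices and their limiting spectra}\label{sec:intro}

Fix $d\ge1$. A \emph{banded symbol} $a(x,z)=\sum_{|j|\le d}a_j(x)z^j$,
with coefficients continuous on $[0,1]$, defines the \emph{locally
Toeplitz matrices}
\[
 T_N(a)=\Bigl[a_{j-i}\Bigl(\frac{i+j}{2N}\Bigr)\Bigr]_{0\le i,j<N}.
\]
We write $\mu_N(a)$ for the normalized counting measure of the
eigenvalues, and $\Pot{\nu}(E)=\int\log|E-w|\,d\nu(w)$ for the potential
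of a measure $\nu$. Let $\nu_x$ be the limiting eigenvalue distribution
of the Toeplitz matrices with the frozen symbol $a(x,\cdot)$. In the
Hermitian case $\mu_N(a)$ tends to the \emph{standard measure}
$\M(a)=\int_0^1\nu_x\,dx$ \cite{KMS,Ti}. For complex symbols $\M(a)$
usually occupies a planar region, while computed eigenvalues lie along a
few curves.

\subsection{The mother-body conjecture}
Shapiro \cite[Conjecture~1.2]{Sh} predicts the following for a generic
symbol with piecewise analytic coefficients.
\begin{enumerate}[(a)]
\item The measures $\mu_N(a)$ have a weak limit $\mu$.
\item The support of $\mu$ consists of finitely many real-analytic arcs
and points.
\item If $\M(a)$ is a sufficiently regular planar measure, then $\mu$ is
a \emph{mother body} of $\M(a)$.
\end{enumerate}
Part (c) means that $\supp\mu$ is a finite union of points and compact
analytic arcs, and that
\begin{equation}\label{eq:MB}
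\begin{gathered}
 \supp\mu\subseteq\supp\M(a),\qquad \Pot{\mu}\le\Pot{\M(a)}\ \text{ on }\C,\\
 \Pot{\mu}=\Pot{\M(a)}\ \text{ off }\supp\M(a).
\end{gathered}
\end{equation}
By \cite[Theorem~1.3]{Sh}, every subsequential limit of $\mu_N(a)$
satisfies \eqref{eq:MB}, and (a) fails for a particular polynomial
symbol. So the content of the conjecture lies in (a) and (b), and some
genericity is necessary. An earlier version of (a) and (b), with open
arcs, is \cite[Problem~3]{BAM}; see the discussion in \cite{BS1}.

\subsection{Earlier results}
The Main Theorem of \cite{Sh} is the closest predecessor of this paper.
It proves the conjecture for the Schr\"odinger symbols
\begin{equation}\label{eq:schr}
 a(x,z)=V(x)+\alpha(z+z^{-1}),\qquad\alpha>0,
\end{equation}
when $\Im V'>0$ on a sufficiently large convex complex neighbourhood of
$[0,1]$. Such a $V$ is univalent, there are only two turning points, and
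$\Pot\mu$ is the largest of four explicit harmonic functions. For
non-monotone $\Im V$ the results of \cite{Sh} assume non-resonance
together with either asymptotics of the switching coefficients or a
geometric condition implying them. Blaschke and \v{S}tampach
\cite{BS1,BS2} solved two tridiagonal examples by means of Lommel and
Charlier polynomials. Klopp and Oltman \cite{KO} and Becker and Oltman
\cite{BO} treated the complex cosine potential with periodic boundary
conditions.

A wider band leads to a difference equation of higher order, whose
Stokes geometry is hard to control. For differential equations the
corresponding growth problem was studied by Simpson \cite{Si} and by
Katzarkov, Noll, Pandit and Simpson \cite{KNPS}. The spectral networks
of Gaiotto, Moore and Neitzke \cite{GMN} predict that transport matrices
are sums of exponentiated periods of the spectral curve; see
\cite{ANXZ,Ku} and, for difference equations, \cite{DL}. That prediction
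suggested the form of our answer, but the proof does not use it.

\subsection{Main results}
We say that $a$ has an \emph{arc limit} if $\mu_N(a)$ converges weakly
to a measure whose support is a finite disjoint union of points and open
real-analytic arcs. Spaces of entire functions carry the topology of
locally uniform convergence.

\begin{theorem}\label{thm:generic}
Let $d\ge1$ be arbitrary.
\begin{enumerate}[(1)]
\item Among the symbols with entire coefficients there is a residual set
for which $\mu_N(a)$ converges and the support of the limit is a finite
union of points and compact real-analytic arcs. For these symbols all
three parts of the conjecture hold.
\item For every $m\ge1$, the symbols whose coefficients are polynomials
of degree at most $m$ have an arc limit, apart from a meagre set of
Lebesgue measure zero.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:schr}
Let $\alpha>0$. The symbol \eqref{eq:schr} has an arc limit for a
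residual set of entire potentials $V$. It also has an arc limit for
every polynomial $V=\sum v_kx^k$ of degree $m\ge2$ such that
\begin{enumerate}[(i)]
\item the $2m+2$ numbers $V(c)\pm2\alpha$ are distinct, where $c$ runs
through $0$, $1$ and the $m-1$ zeros of $V'$, listed with multiplicity;
\item $v_{m-1}/v_m\notin\R$.
\end{enumerate}
\end{theorem}

Both results follow from the Main Theorem of Section~\ref{sec:curve}.
That theorem also expresses $\Pot\mu$ and the density of $\mu$ through
periods, and it shows that eigenvalues can accumulate only on $\supp\mu$
and at finitely many critical values. In comparison with \cite{Sh}, we
allow any bandwidth, variable off-diagonals, and any number of turning
points and crossings. Our theorem does not contain that of \cite{Sh}. We
need a generic symbol that is holomorphic on a large disk, and we do not
determine which periods occur.

\emph{The method.} Put $h=1/N$. We first show that two nearby difference
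equations with almost the same periods have the same transfer matrix, up
to bounded factors on the left and right. This step borrows Moser's path
method \cite{Mo} and the device, familiar from Nekhoroshev theory
\cite{Ne}, of truncating a series at a high order. The transfer matrix
thus becomes a function of a finite vector $s$ of periods. Gauge
transformations, including Schlesinger transformations of the kind used
in \cite{Bo}, show that this function is almost invariant under
$s\mapsto s+2\pi\ii he$ for integer vectors $e$. Adding one lattice site
amounts to $s\mapsto(1+h)s$. The first property makes every
subsequential growth rate convex with integer slopes, as for a Laurent
series. The second forces convergence.

\subsection{Organization of the paper}
The Main Theorem is stated in Section~\ref{sec:curve}, and
Section~\ref{sec:setting} contains preliminaries. The dependence of the
transfer matrix on the periods is studied in Section~\ref{sec:periods}.
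Section~\ref{sec:almost} proves a lemma on almost periodic holomorphic
maps, and Section~\ref{sec:proof} proves the Main Theorem.
Theorems~\ref{thm:generic} and~\ref{thm:schr} are deduced in
Section~\ref{sec:generic}. Open questions are collected in
Section~\ref{sec:open}.

\section{The spectral curve of a banded symbol}\label{sec:curve}

\subsection{Pencils and periods}
Let $r=2d$ and $D_R=\{x\in\C:|x|\le R\}$. A \emph{pencil} is a pair
$y=(A,B)$ of $r\times r$ matrices depending holomorphically on $x$. It
stands for the equation $B(x)\psi(x+h)=A(x)\psi(x)$. Put
\[
 S=B^{-1}A,\qquad Q(x,z)=\det\bigl(A(x)-zB(x)\bigr).
\]
We regard $Q(x,\cdot)$ as a binary form of degree $r$, with roots in
$\PP$. A constant pencil is \emph{simple} if it has $r$ distinct roots.
The letter $\cK$ denotes an open set of constant pencils whose closure
is compact and consists of simple pencils. The proof of
Proposition~\ref{prop:inf} specifies a number $R_0(\cK)\ge2$ that
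depends only on $\cK$.

\begin{definition}\label{def:adm}
Let $R\ge R_0(\cK)$. A pencil $y$, holomorphic near $D_{R+2}$, is
\emph{admissible} if
\begin{enumerate}
\item[(A1)] $y(x)\in\cK$ for $|x|=R$, and $Q(x,\cdot)$ has $r$ distinct
roots in $\C^*$ for $R\le|x|\le R+2$;
\item[(A2)] the zeros of $\det A\det B$ in $D_R$ are simple and lie off
$[0,1]$;
\item[(A3)] $\|S(x)\|\,\|S(x)^{-1}\|<R/2$ on $[0,1]$.
\end{enumerate}
It is \emph{regular} if, in addition, $Q$ and $dQ$ have no common zero,
and $y(0)$ and $y(1)$ are simple.
\end{definition}

For a regular pencil the \emph{spectral curve} $X=\{Q=0\}$ is a smooth
$r$-sheeted branched cover of a disk. By (A1) its topology is the same
for all radii between $R$ and $R+2$. The points of $X$ with
$z\in\{0,\infty\}$ are its \emph{punctures}. By (A2) they are simple
zeros and poles of $z$, and they lie in distinct fibres. Let $X^\circ$
be their complement, let $Y=Y_0\cup Y_1$ be the union of the fibres over
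$0$ and $1$, and put
\[
 H=H_1(X^\circ,Y;\Z),\qquad H^*=\Hom(H,\C).
\]
The group $H$ is free of some finite rank $b$. The \emph{period} of a
class $\gamma\in H$ with $\partial\gamma=\sum n_PP$ is
\begin{equation}\label{eq:Z}
 Z_\gamma=\sum_{P\in Y_1}n_P\log z(P)-\int_\gamma x\,\frac{dz}z .
\end{equation}
This is $\int_\gamma\log z\,dx$ after an integration by parts. The
logarithms on $Y_1$ are chosen to vary continuously with $y$, and
$\Re Z_\gamma$ does not depend on the choice. We identify the groups $H$
of nearby pencils, so that $Z(y)\in H^*$ is holomorphic in $y$. A class
is \emph{balanced} if its boundary has total coefficient zero on each of
$Y_0$ and $Y_1$.

\subsection{The Main Theorem}
Fix a constant $c\ne0$. To a symbol $a$ and an energy $E$ we attach the
companion pencil $y_E$. Here $B=\operatorname{diag}(1,\dots,1,ca_d)$,
the first $r-1$ rows of $A$ are those of the shift
$A_{ik}=\delta_{i+1,k}$, and the last row of $A$ is
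$-c(a_{-d},\dots,a_0-E,\dots,a_{d-1})$. Then $Q=cz^d(a-E)$. Let $\DD$ be
a closed disk about $0$ of radius greater than
$\sum_j\max_{[0,1]}|a_j|$. All eigenvalues lie in a fixed compact subset
of its interior.
\begin{enumerate}
\item[(G1)] For some $\cK$, $R$ and $c$, the pencils $y_E$, $E\in\DD$,
are admissible.
\end{enumerate}
An \emph{interior critical point} is a critical point of $a$ on
$D_R\times\C^*$. A \emph{boundary critical point} is a critical point of
the restriction of $a$ to $\{0,1\}\times\C^*$. Let $\cE$ be the set of
critical values of both kinds that lie in $\DD$. The pencil $y_E$,
$E\in\DD$, is regular exactly when $E\notin\cE$.
\begin{enumerate}
\item[(G2)] The critical points with values in $\DD$ are non-degenerate,
none is of both kinds, and their values are distinct and lie off
$\partial\DD$.
\item[(G3)] If $\beta\ne0$ is balanced, then $\Re Z_\beta(y_E)$ does not
vanish on a non-empty open set of energies.
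\end{enumerate}
By (A2) these critical points stay away from $z=0$ and $z=\infty$, so
(G2) makes $\cE$ finite. We write $Z_\gamma(E)=Z_\gamma(y_E)$ and
$P_N(E)=\det(E-T_N(a))$.

\begin{maintheorem}
Assume \textup{(G1)--(G3)}. Then $\mu_N(a)$ converges weakly to a
probability measure $\mu$ with the following properties.
\begin{enumerate}[(1)]
\item The support of $\mu$ is a finite disjoint union of points and open
real-analytic arcs.
\item Near every point of $\operatorname{int}\DD\setminus\cE$ there is a
finite set $\Gamma\subset H$ such that
\begin{equation}\label{eq:main}
 \Pot\mu(E)=\int_0^1\log|a_d(x)|\,dx+\max_{\gamma\in\Gamma}\Re Z_\gamma(E).
\end{equation}
The boundary of each $\gamma\in\Gamma$ is $J-I$, where $I\subset Y_0$
and $J\subset Y_1$ are sets of $d$ points.
\item $N^{-1}\log|P_N|\to\Pot\mu$ locally uniformly off
$\supp\mu\cup\cE$. In particular, every neighbourhood of
$\supp\mu\cup\cE$ contains all eigenvalues for large $N$.
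\end{enumerate}
\end{maintheorem}

\begin{corollary}
Under \textup{(G1)--(G3)}, $\mu$ satisfies \eqref{eq:MB}. Along an arc
on which exactly two classes $\gamma,\gamma'$ attain the maximum in
\eqref{eq:main}, its density with respect to arclength is
\[
 \frac1{2\pi}\Bigl|\int_{\gamma-\gamma'}\frac{dx}{z\,\partial_za}\Bigr| .
\]
\end{corollary}

\begin{proof}
The first statement is \cite[Theorem~1.3(2)]{Sh}. The density is
$(2\pi)^{-1}$ times the jump $|Z_\gamma'-Z_{\gamma'}'|$ of the normal
derivative of $\Pot\mu$, and Lemma~\ref{lem:variation} gives $Z'$.
\end{proof}

For the symbol \eqref{eq:schr}, the four phases of \cite{Sh} come from
the two lifts of $[0,1]$ and from two paths that change sheet at a
turning point. Formula \eqref{eq:main} is thus the general form of the
four-action formula found there.

\section{Setting and general facts}\label{sec:setting}

\subsection{Transfer matrices}
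For a pencil $y$ put
\[
 M_N(y)=S(1-h)\cdots S(h)S(0),\qquad W_N(y)={\textstyle\bigwedge^d}M_N(y).
\]
Since $S^{\pm1}$ are bounded on $[0,1]$, we have
$e^{-CN}\le\|W_N\|\le e^{CN}$.

Let $y_{E,N}$ be the companion pencil formed with $a_j(x+jh/2)$ in place
of $a_j(x)$. Row $k$ of the eigenvalue equation says that its matrix
$S(kh)$ maps $(u_{k-d},\dots,u_{k+d-1})$ to the next such vector. For
large $N$,
\begin{equation}\label{eq:det}
 P_N(E)=\pm\,\Delta_N(E)\prod_{k=0}^{N-1}a_d\bigl(kh+\tfrac d2h\bigr),
\end{equation}
where $\Delta_N$ is the lower right $d\times d$ minor of $M_N(y_{E,N})$.
To see this, put $u_{-d}=\dots=u_{-1}=0$ and regard the $N$ equations as
a system for $u_0,\dots,u_{N+d-1}$. Its first $N$ columns form
$T_N(a)-E$. Its last $N$ columns form a triangular matrix whose
determinant is the product in \eqref{eq:det}. The maximal minors of the
system are proportional, up to sign, to the complementary minors of a
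basis of its kernel, and this gives \eqref{eq:det}.

\subsection{Endomorphisms of a pencil}
For $r\times r$ matrices $L,G$ put
\[
 \kappa(L,G)=(AG-LA,\ BG-LB).
\]
Let $\dot Q_\xi$ be the derivative of $Q$ in the direction of a pair of
matrices $\xi$. Let $(L^{(k)},G^{(k)})$, $0\le k\le r$, consist of the
pair $(1,1)$ and the $r$ coefficients of the polynomial
$z\mapsto(B\adj(A-zB),\ \adj(A-zB)B)$. Their entries are polynomials in
the entries of $A$ and $B$.

\begin{lemma}\label{lem:linear}
At each point $x$ of a regular pencil, and for each simple constant
pencil, the following hold.
\begin{enumerate}[(i)]
\item The kernel of $\kappa$ has dimension $r$ and is spanned by the
$(L^{(k)},G^{(k)})$.
\item The map $\xi\mapsto\dot Q_\xi$ is onto the binary forms of degree
$r$. A pair $\xi$ lies in the image of $\kappa$ if and only if
$\dot Q_\xi$ is a multiple of $Q$.
\end{enumerate}
Moreover, let $f$ be holomorphic on the part of $X$ over an open set.
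Then the matrix $G_f(x)=f(x,S(x))$ extends holomorphically to that set,
and $\kappa(L_f,G_f)=0$ for a holomorphic $L_f$.
\end{lemma}

\begin{proof}
The corank of $A-zB$ never exceeds one, since otherwise $Q$ would vanish
to second order. Choose $z_0\in\C$ with $A-z_0B$ invertible. Then
$\Theta=(A-z_0B)^{-1}B$ is a cyclic matrix. Left multiplication and a
linear change of the pair reduce $(A,B)$ to $(\Theta,1)$. The kernel of
$\kappa$ becomes the commutant $\C[\Theta]$, by $(L,G)\mapsto G$. This
commutant is spanned by $1$ and the matrices
$\adj(A-zB)B=Q\,(1-(z-z_0)\Theta)^{-1}\Theta$, which proves (i). At a
cyclic matrix the characteristic polynomial is a submersion, and the
kernel of its differential is the tangent space to the conjugacy class.
This proves (ii).

For the last claim, extend $f$ locally to a neighbourhood of a fibre in
$\C\times\PP$. Apply the holomorphic functional calculus to $\Theta(x)$,
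whose eigenvalues are the values of $(z-z_0)^{-1}$ on the fibre. Then
put $L_f=(A-z_0B)G_f(A-z_0B)^{-1}$.
\end{proof}

A surjection of holomorphic vector bundles over a disk splits. Hence the
pointwise statements (i) and (ii) also hold for holomorphic sections.

\subsection{Variation of the periods}
A \emph{logarithmic form} is a holomorphic one-form on $X^\circ$ with at
most simple poles at the punctures.

\begin{lemma}\label{lem:variation}
Let $y$ be regular. The derivative of $Z$ in a direction $\xi$ is the
class in $H^*$ of the logarithmic form
\[
 \omega_\xi=-\frac{\dot Q_\xi\,dx}{z\,\partial_zQ}.
\]
Every logarithmic form arises in this way, and every class in $H^*$ is
represented by a logarithmic form. In particular, $Z$ is a submersion.
\end{lemma}

\begin{proof}
Keep the projection of $\gamma$ fixed and away from the branch points.
Then $z$ has derivative $\dot z=-\dot Q_\xi/\partial_zQ$, and
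\eqref{eq:Z} gives $\dot Z_\gamma=\int_\gamma(\dot z/z)\,dx$. By
adjunction, the logarithmic forms are the forms $-q\,dx/(z\partial_zQ)$,
where $q$ is a section of $\mathcal O(r)$ on $X$. The group
$H^1(\mathcal O)$ vanishes on the product of a disk and $\PP$. So $q$
extends to a binary form with holomorphic coefficients, and this form
equals some $\dot Q_\xi$ by Lemma~\ref{lem:linear}(ii).

On an open Riemann surface the residues and the closed periods of a form
can be prescribed, by the theorems of Mittag-Leffler and Behnke--Stein
\cite[\S\S26, 28]{Fo}. The relative periods are then adjusted by adding
$df$, with the values of $f$ on $Y$ prescribed.
\end{proof}

We shall use one special case. If $G$ commutes with $S$ and has
eigenvalue function $f$ on $X$, then
\begin{equation}\label{eq:exact}
 \omega_{(0,BG')}=-df .
\end{equation}
Indeed, this variation changes $S$ by $-G'S$, and in an eigenbasis of
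$S$ the diagonal entries of $G'$ are the derivatives of the eigenvalues
of $G$.

\section{The transfer matrix as a function of the periods}\label{sec:periods}

Fix a regular pencil $y_*$. Let $\cX$ be the Banach space of pencils
that are continuous on $D_{R+1}$ and holomorphic inside, with the
maximum norm. Choose $\xi_1,\dots,\xi_b$, holomorphic near $D_{R+2}$,
such that the classes of the $\omega_{\xi_i}$ form a basis of $H^*$.
Throughout this section $N$ is large. Constants may depend on $y_*$ and
$R$, except that $C_\cK$ depends only on $\cK$.

\subsection{Infinitesimal variations}

\begin{proposition}\label{prop:inf}
For $y\in\cX$ near $y_*$ and $\xi\in\cX$ there are $\sigma\in\C^b$ and
matrices $\Omega_0,\Omega_1$ such that $\eta=\xi-\sum\sigma_i\xi_i$
satisfies
\[
 dM_N(y)\eta=\Omega_1M_N(y)+M_N(y)\Omega_0,\qquad
 |dZ(y)\eta|\le Ch\|\xi\| .
\]
They are linear in $\xi$, continuous in $y$, and bounded by $C\|\xi\|$.
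The neighbourhood of $y_*$ and the constant $C$ do not depend on $N$.
\end{proposition}

\begin{proof}
Let $\mathcal H^2$ be the Hardy space of $|x|<R$, with orthonormal basis
$(x/R)^k$, and let $P_+$ be the Szeg\H{o} projection. Our unknown is
$\bv=(g,t,L,G,\sigma)$. Here $g\in(\mathcal H^2)^{r+1}$,
$t\in\C^{r+1}$, $\sigma\in\C^b$, and $L,G$ are matrices over
$\mathcal H^2$. With $\chi=x(x-1)/R^2$, put
\[
 U=\chi\sum_{k=0}^r\Bigl(t_k+\int_0^xg_k\Bigr)G^{(k)},\qquad
 \cA\bv=\kappa(L,G)+(0,BU')+\sum\sigma_i\xi_i .
\]
The matrix $U$ commutes with $S$ and vanishes at $0$ and $1$. So
Lemma~\ref{lem:linear}(ii) and \eqref{eq:exact} give
\begin{equation}\label{eq:ZA}
 dZ(\cA\bv)=\sum\sigma_i\,dZ(\xi_i).
\end{equation}
Until further notice $y=y_*$.

\emph{Surjectivity of $\cA$.} Let $\xi$ be polynomial. Choose $\sigma$
such that the form attached to $\xi-\sum\sigma_i\xi_i$ has class zero.
This form is then $-df$, with $f$ holomorphic on $X$ and zero on $Y$.
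The pair $(L_f,G_f)$ vanishes at $0$ and $1$, so $G_f$ can be written as
$U$, by Lemma~\ref{lem:linear}(i). By \eqref{eq:exact}, the form
attached to $\xi-\sum\sigma_i\xi_i-(0,BU')$ vanishes. This pair is
therefore $\kappa(L,G)$, by Lemma~\ref{lem:linear}(ii). Thus $\cA$ has
dense range.

Up to a compact operator, $\cA$ is multiplication by
\[
 \ell(x)\colon(g,L,G)\mapsto\kappa(L,G)+\Bigl(0,\ \chi B\sum g_kG^{(k)}\Bigr).
\]
For $|x|=R$ bring $A(x)$ and $B(x)$ to diagonal form. The first term
produces all pairs with zero diagonal and all pairs
$(A\Lambda,B\Lambda)$ with $\Lambda$ diagonal. The second term produces
all pairs $(0,B\Lambda)$. Since $A(x)$ and $B(x)$ are invertible,
$\ell(x)$ is onto. Let $\ell^+$ be a continuous right inverse on the
circle. Hankel operators with continuous symbols are compact, so
$P_+\ell^+$ is a right inverse of $\cA$ modulo compact operators. The
range of $\cA$ is therefore closed, and $\cA$ has a bounded right
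inverse $K_0$.

\emph{A bound that depends only on $\cK$.} Let $|x|=R$, so that
$\frac12\le|\chi|\le2$. Split a matrix $\Xi$ into its diagonal and
off-diagonal parts in the eigenbasis. This solves
$\ell(x)(g,L,G)=(0,B\Xi)$ without inverting $A$ or $B$, so the
construction works for every simple pencil. The maps $\kappa$ and
$g\mapsto\sum g_kG^{(k)}$ have constant rank on the compact set
$\overline\cK$. Their Moore--Penrose inverses therefore give a solution
$k(x)\Xi$ with $k$ continuous and $\|k\|\le C_\cK$. The operator
$\Xi\mapsto\cA P_+k\Xi-(0,B\Xi)$ is compact. Correcting by $K_0$, we get
an operator $K$ with
\begin{equation}\label{eq:K}
 \cA K\Xi=(0,B\Xi),\qquad K=P_+k+\text{compact},\qquad\|P_+k\|\le C_\cK .
\end{equation}

\emph{Truncation.} Let $\Pi$ replace $g,L,G$ by their Taylor polynomials
$\hat g,\hat L,\hat G$ of degree less than $N$, and leave $t,\sigma$
unchanged. Let $\hat U$ be the matrix $U$ formed from $\Pi\bv$. Write
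$\tau f(x)=f(x+h)$ and $\nabla=(\tau-1)/h$, and put
\[
 \cN\bv=(\tau-1)\hat G+\nabla\hat U-\hat U' .
\]
On polynomials of degree less than $N$, differentiation has norm at most
$N/R$ in $\mathcal H^2$. Hence a translation by at most $h$ differs from
the identity there by at most $e^{1/R}-1$. For
$f=t_k+\int_0^x\hat g_k$ and $F=\chi G^{(k)}$ we have
\[
 \nabla(fF)-(fF)'=(\nabla f-f')F+(\tau f-f)\nabla F+f(\nabla F-F').
\]
The last two terms are $O(h)\|\bv\|$, and
$\nabla f-f'=\int_0^1(\hat g_k(\cdot+\theta h)-\hat g_k)\,d\theta$.
Therefore
\[
 \|\cN\|\le C_\cK(e^{1/R}-1)+O(h).
\]
Also $\cN\to0$ on polynomials, and hence strongly. So the product of
$\cN$ with the compact part of $K$ tends to zero in norm. We choose
$R_0(\cK)\ge2$ such that $C_\cK^2(e^{1/R_0}-1)\le\frac14$. Then
$\|\cN K\|\le\frac12$ for large $N$.

Put $\cA_h\bv=\cA\bv+(0,B\cN\bv)$. By \eqref{eq:K}, the operator
\[
 K_h=K_0-K(1+\cN K)^{-1}\cN K_0
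\]
is a right inverse of $\cA_h$, and it is bounded uniformly in $N$. Now
let $y$ vary. The formulas above and Cauchy's estimates give
$\|\cA_h(y)-\cA_h(y_*)\|\le C\|y-y_*\|$, uniformly in $N$. For $y$ near
$y_*$ we may thus solve $\cA_h(y)\bv=\xi$ by
$\bv=K_h(\cA_h(y)K_h)^{-1}\xi$, with $\|\bv\|\le C\|\xi\|$.

\emph{Conclusion.} Take $\sigma$ from this solution. By \eqref{eq:ZA},
$dZ(\eta)=dZ(0,B\cN\bv)$. A basis of $H$ can be represented over a fixed
compact subset of $|x|<R$. On that subset $\cN\bv=O(h)\|\bv\|$ by
Cauchy's estimates. This proves the bound for $dZ(\eta)$.

Next put $\tilde G=\hat G+\hat U/h$. Since $\hat U$ is the second
component of an element of $\ker\kappa$, there is $\tilde L$ with
$\kappa(\tilde L,\tilde G)=\kappa(\hat L,\hat G)$. The equation
$\cA_h\bv=\xi$ now reads
\[
 \eta=\bigl(A\tilde G-\tilde LA,\ B\,\tau\tilde G-\tilde LB\bigr)+\rho,
 \qquad\rho=\cA(1-\Pi)\bv .
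\]
The first term changes $S$ by $S\tilde G-(\tau\tilde G)S$. Its
contribution to $dM_N$ telescopes to $M_N\hat G(0)-\hat G(1)M_N$,
because $\hat U(0)=\hat U(1)=0$. The remainder $\rho$ is bounded in
$\mathcal H^2$ and vanishes to order $N$ at $0$. It therefore changes
$S$ on $[0,1]$ by $\dot S=O(R^{-N})\|\xi\|$. Its contribution to $dM_N$
is
\[
 \Bigl(\sum_{k=0}^{N-1}M^{(k)}\dot S(kh)S(kh)^{-1}(M^{(k)})^{-1}\Bigr)M_N,
 \qquad M^{(k)}=S(1-h)\cdots S(kh+h).
\]
By (A3) the sum has norm at most $CN2^{-N}\|\xi\|$, and we absorb it
into $\Omega_1$.
\end{proof}

\subsection{Reduction to a slice}
On the affine space $y_*+\operatorname{span}(\xi_i)$, the map $Z$ is a
local coordinate system. For $s$ in a small ball about $s_*=Z(y_*)$, let
$y(s)$ be the point of this space with $Z(y(s))=s$. These pencils are
regular.

\begin{proposition}\label{prop:slice}
Let $s$ be near $s_*$, and let $\varepsilon=\|y-y(s)\|$ be smaller than
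a suitable constant independent of $N$. Then there are
$s'=Z(y)+O(h\varepsilon)$ and matrices $G_0,G_1=1+O(\varepsilon)$ such
that $M_N(y(s'))=G_1M_N(y)G_0$.
\end{proposition}

\begin{proof}
Put $\xi=y(s)-y$ and $y_\theta=y+\theta\xi-\sum c_i(\theta)\xi_i$ for
$0\le\theta\le1$. Here $c(0)=0$, and $\dot c$ is the vector $\sigma$
that Proposition~\ref{prop:inf} assigns to $y_\theta$ and $\xi$. This
differential equation has a continuous right-hand side of size
$O(\varepsilon)$, so it has a solution on $[0,1]$. The end point $y_1$
lies on the slice, and $s'=Z(y_1)=Z(y)+O(h\varepsilon)$. Along the path,
$\dot M_N=\Omega_1M_N+M_N\Omega_0$ with $\Omega_i=O(\varepsilon)$. It
remains to solve $\dot G_1=\Omega_1G_1$ and $\dot G_0=G_0\Omega_0$ with
initial value $1$.
\end{proof}

\subsection{Gauge transformations}

\begin{lemma}\label{lem:gauge}
Let $y=y(s)+O(h)$ on $D_{R+2}$. Let $\omega$ be a combination, with
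bounded coefficients, of the forms $\omega_{\xi_i}$ on the curve of $y$.
Assume that its closed periods lie in $2\pi\ii\Z$, and that its residue
at each puncture is either $0$ or that of $dz/z$. Let
$\varphi=\exp\int\omega$, normalized so that $\varphi^{\pm1}$ are
bounded on $Y$. Then
\[
 S^+(x)=G_\varphi(x+h)S(x)G_\varphi(x)^{-1},\qquad
 S^-(x)=G_\varphi(x)^{-1}S(x)G_\varphi(x-h)
\]
belong to pencils $y^\pm=y+O(h)$ in $\cX$, and
$Z(y^\pm)=Z(y)\pm h[\omega]+O(h^2)$.
\end{lemma}

\begin{proof}
Cover $D_{R+1}$ by finitely many small disks, on each of which $B$ or
$A$ is invertible. We choose their boundaries to avoid the projections
of the branch points and the punctures. If $B$ is invertible, then
$\varphi$ and $z/\varphi$ are holomorphic over the disk. By
Lemma~\ref{lem:linear} the matrices $G_\varphi$ and $G_{z/\varphi}$ are
holomorphic, and by the maximum principle they are uniformly bounded.
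So $S^+=G_\varphi(\cdot+h)G_{z/\varphi}$ and
$S^-=G_{z/\varphi}G_\varphi(\cdot-h)$ are holomorphic and equal to
$S+O(h)$ on slightly smaller disks. If $A$ is invertible, the same
argument with $1/\varphi$ and $\varphi/z$ applies to $(S^\pm)^{-1}$.

Thus the graph of $S^\pm$ is a holomorphic family of $r$-planes in
$\C^{2r}$, within $O(h)$ of $\ker(A,-B)$. Complete $(A,-B)$ by $r$
holomorphic rows $\Psi$ to an invertible matrix. One choice of $\Psi$
serves for all $y$ near $y_*$. The nearby family is the kernel of
$(A,-B)+\Lambda\Psi$ for a unique holomorphic $\Lambda=O(h)$. This
defines $y^\pm$.

Away from the branch points and the punctures, first-order perturbation
theory shows that the eigenvalues of $S^\pm$ are
$z(1\pm h\varphi'/\varphi+O(h^2))$. This gives the periods.
\end{proof}

Put $F_N(s)=W_N(y(s))$. We write $F\approx F'$ if
$\|F-F'\|\le Ch\|F'\|$.

\begin{corollary}\label{cor:sym}
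There is a basis $e_1,\dots,e_b$ of $\Hom(H,\Z)$ for which the following
hold, uniformly for $s$ near $s_*$.
\begin{enumerate}
\item[(P)] For each $j$ and each sign there is
$s'=s\pm2\pi\ii he_j+O(h^2)$ with $F_N(s')\approx F_N(s)$.
\item[(S)] There is $s'=(1+h)s+O(h^2)$ with $F_N(s')\approx F_{N+1}(s)$.
\item[(B)] For each fixed $f\colon Y\to\C$ there is
$s'=s+h\,f\circ\partial+O(h^2)$ with
\[
 F_N(s')\approx{\textstyle\bigwedge^d}G_{e^f}(1)\;F_N(s)\;
 {\textstyle\bigwedge^d}G_{e^f}(0)^{-1}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In Lemma~\ref{lem:gauge} the products telescope:
\begin{align*}
 M_N(y^+)&=G_\varphi(1)M_N(y)G_\varphi(0)^{-1},\\
 M_N(y^-)&=G_\varphi(1-h)^{-1}M_N(y)G_\varphi(-h).
\end{align*}
In each case below we return from $y^\pm$ to the slice by
Proposition~\ref{prop:slice}, with $\varepsilon=O(h)$.

The group $H_1(X,Y;\Z)$ is free and $H_2(X,Y;\Z)=0$. So the small loops
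about the punctures are part of a basis of $H$. Orient them so that
$dz/z$ has period $2\pi\ii$, and let $(e_j)$ be the dual basis. The
lemma applies to $[\omega]=2\pi\ii e_j$, and we can take $\varphi=1$ on
$Y$. This gives (P). The class $[\omega]=f\circ\partial$ allows
$\varphi=e^f$ on $Y$, and it gives (B).

For (S) put $\theta=N/(N+1)$, $y=y(s)$ and $\tilde y(x)=y(\theta x)$.
Then $M_{N+1}(y)=\tilde S(1)M_N(\tilde y)$. On the curve of $\tilde y$
let $f=0$ on $Y_0$ and $f=\log z$ on $Y_1$. A period of $\tilde y$ is
$\theta^{-1}=1+h$ times the corresponding period of $y$, with the ends
over $1$ moved to lie over $\theta$. Hence
\[
 Z(\tilde y)=(1+h)s-h\,f\circ\partial+O(h^2).
\]
Apply the lemma to $\tilde y$ with $[\omega]=f\circ\partial$. Then
$G_\varphi(0)=1$ and $G_\varphi(1)=\tilde S(1)$. So
$M_N(\tilde y^+)=M_{N+1}(y)$ and $Z(\tilde y^+)=(1+h)s+O(h^2)$.
\end{proof}

\section{Almost periodic holomorphic maps}\label{sec:almost}

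The next lemma makes no reference to difference equations. In it
$e_1,\dots,e_b$ is the standard basis of $\C^b$, and the dot product is
bilinear.

\begin{lemma}\label{lem:tropical}
Let $F_N$ be holomorphic maps from a ball in $\C^b$ to a
finite-dimensional normed space, with $e^{-CN}\le\|F_N\|\le e^{CN}$.
Assume \textup{(P)} and \textup{(S)} near the centre. Then there are a
smaller concentric ball and a finite set $\Gamma\subset\Z^b$ with the
following property. Suppose that $s_N\to s_\infty$ in this ball, and
that $\max_{\gamma\in\Gamma}\gamma\cdot\Re s_\infty$ is attained at only
one $\gamma$. Then
\begin{equation}\label{eq:trop}
\begin{gathered}
 h\log\|F_N(s_N)\|\to\gamma\cdot\Re s_\infty,\\
 F_N(s_N+hw)=e^{\gamma\cdot w}F_N(s_N)+o(\|F_N(s_N)\|),
\end{gathered}
\end{equation}
locally uniformly in $w\in\C^b$.
\end{lemma}

\begin{proof}
We shrink the ball finitely many times, independently of all
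subsequences. The functions $u_N=h\log\|F_N\|$ are plurisubharmonic and
uniformly bounded, so they are precompact in $L^1$
\cite[Thm.~4.1.9]{Ho}. Let $u$ be the plurisubharmonic limit of a
subsequence. In the first two steps $N$ runs through this subsequence.
By Hartogs' lemma, $\limsup u_N(s_N)\le u(s)$ whenever $s_N\to s$. By
the mean value inequality for $u$, every $s$ is the limit of some
sequence $s_N$ with $u_N(s_N)\to u(s)$.

\emph{Convexity.} Let $s$ and $s+\ii t$ lie in the ball, with
$t\in\R^b$. We follow the segment between them by $O(N)$ applications of
(P). This gives a point $s'$ with
\begin{equation}\label{eq:orbit}
 |s'-s-\ii t|\le C_1h,\qquad C_1^{-1}\le\|F_N(s')\|/\|F_N(s)\|\le C_1 .
\end{equation}
Hence $u(s+\ii t)\ge u(s)$, and by symmetry $u$ depends only on $\Re s$.
Being plurisubharmonic, $u$ is convex. On a smaller ball all limits $u$
have a common Lipschitz constant.

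\emph{Integer slopes.} Let $u$ be differentiable at $s_\infty$, with
gradient $p\in\R^b$ in the variable $\Re s$. Let $s_N\to s_\infty$, and
put
\[
 m_N=C_1\max\{\|F_N(s)\|:|s-s_N|\le C_1h\}.
\]
Given $\varepsilon>0$, choose a small $\rho>0$ such that
\[
 u(s)\le u(s_\infty)+p\cdot\Re(s-s_\infty)+\varepsilon\rho
 \qquad\text{for }|s-s_\infty|\le3\rho .
\]
For $t,\theta\in\R^b$ with $|t|\le\rho$ and $|\theta|=1$, consider the
subharmonic function
\[
 \zeta\mapsto\log\|F_N(s_N+\ii t+\zeta\theta)\|-N(p\cdot\theta)\Re\zeta
\]
on the half-disk $|\zeta|\le\rho$, $\Re\zeta\ge0$. On the diameter it is
at most $\log m_N$, by \eqref{eq:orbit}. For large $N$, Hartogs' lemma
bounds both $\log m_N$ and the values on the semicircle by
$N(u(s_\infty)+2\varepsilon\rho)$. The harmonic measure of the
semicircle at a real point $\zeta$ is
$\frac4\pi\arctan(\zeta/\rho)\le2\zeta/\rho$. So for $|s-s_N|\le\rho$,
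\begin{equation}\label{eq:twoconst}
 h\log\frac{\|F_N(s)\|}{m_N}\le p\cdot\Re(s-s_N)
 +2|s-s_N|\Bigl(2\varepsilon+\frac{u(s_\infty)-h\log m_N}\rho\Bigr).
\end{equation}
Insert points $s\to s_\infty$ along which $u_N\to u(s_\infty)$. The
right-hand side tends to zero. Together with the upper bound from
Hartogs' lemma, this gives $h\log m_N\to u(s_\infty)$.

Now \eqref{eq:twoconst} shows that the maps
$\Phi_N(w)=F_N(s_N+hw)/m_N$ form a normal family on $\C^b$. Since
$\varepsilon$ is arbitrary, every limit satisfies
$\|\Phi(w)\|\le e^{p\cdot\Re w}$. By Liouville's theorem,
$\Phi(w)=e^{p\cdot w}\Phi(0)$. The definition of $m_N$ gives
$\Phi(0)\ne0$. Consequently
\begin{equation}\label{eq:sub}
\begin{gathered}
 u_N(s_N)\to u(s_\infty),\\
 F_N(s_N+hw)=e^{p\cdot w}F_N(s_N)+o(\|F_N(s_N)\|).
\end{gathered}
\end{equation}
By (P), $\Phi(2\pi\ii e_j)=\Phi(0)$ for all $j$, so $p\in\Z^b$. Thus the
gradients of all limits lie in one finite set $\Gamma_0\subset\Z^b$.
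Each limit is a maximum of finitely many affine functions with slopes in
$\Gamma_0$.

\emph{Change of scale.} Fix $\lambda_0>1$ close to $1$, and let $s$ lie
in a still smaller ball. Suppose that $u_{N_k}\to u$, that
$N_k'\ge N_k$, and that $N_k'/N_k\to\lambda\in[1,\lambda_0^2]$.
Iterating (S), we find points $s_k\to\lambda s$ for which
$\|F_{N_k'}(s)\|/\|F_{N_k}(s_k)\|$ is bounded above and below. By
\eqref{eq:sub}, $u_{N_k'}(s)\to u(\lambda s)/\lambda$ for almost every
$s$, and hence in $L^1$.

For each $N$ choose a limit function $\bar u_N$ such that
$\|u_N-\bar u_N\|_{L^1}\to0$. Fix $s$ and put $g(N)=N\bar u_N(s)$. The
limit functions are uniformly Lipschitz, so in the situation just
described
\begin{equation}\label{eq:scale}
 g(N_k')/N_k\to u(\lambda s).
\end{equation}
The function $\lambda\mapsto u(\lambda s)$ is convex and piecewise
affine. Its slopes lie in the finite set
$\mathcal S=\{\gamma\cdot\Re s:\gamma\in\Gamma_0\}$.

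\emph{Convergence.} Put $n_j=\lfloor\lambda_0^j\rfloor$ and
\[
 \beta_j=\frac{g(n_{j+1})-g(n_j)}{n_{j+1}-n_j}.
\]
By \eqref{eq:scale}, every limit point $(\beta,\beta')$ of
$(\beta_j,\beta_{j+1})$ consists of the mean slopes of such a convex
function on $[1,\lambda_0]$ and on $[\lambda_0,\lambda_0^2]$. Hence
$\beta\le\varsigma\le\beta'$ for some $\varsigma\in\mathcal S$. If
$l\notin\mathcal S$, it follows that $\beta_j\ge l>\beta_{j+1}$ holds
only finitely often. So the bounded sequence $\beta_j$ converges, and
its limit $\varsigma$ lies in $\mathcal S$. In particular,
$g(n_j)/n_j\to\varsigma$.

For a limit $u$ of a subsequence of $u_{n_j}$, the two mean slopes are
now equal. By convexity, $u(\lambda s)=\lambda\varsigma$ on
$[1,\lambda_0^2]$. Then \eqref{eq:scale} gives $g(N)/N\to\varsigma$
along all integers. So all limit functions take the same value at $s$,
and this value lies in $\mathcal S$. Since $s$ was arbitrary, the limit
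$u$ is unique and its affine pieces are linear. Let $\Gamma$ be the set
of their slopes. Then \eqref{eq:sub} gives \eqref{eq:trop}.
\end{proof}

\section{Proofs}\label{sec:proof}

\subsection{Growth of the transfer matrix}
The points of $Y_0$ and $Y_1$ label eigenbases of $S(0)$ and $S(1)$. In
these bases the entries of $W_N$ are indexed by pairs $(J,I)$ of
$d$-element sets $J\subset Y_1$ and $I\subset Y_0$.

\begin{theorem}\label{thm:growth}
Let $y_*$ be regular. There are a neighbourhood of $y_*$ in $\cX$ and a
finite set $\Gamma\subset H$ such that
$u(y)=\max_{\gamma\in\Gamma}\Re Z_\gamma(y)$ has the following
properties there.
\begin{enumerate}[(i)]
\item If the maximum is attained only once at $y$, and $y_N\to y$ in
$\cX$, then $h\log\|W_N(y_N)\|\to u(y)$.
\item Suppose that the maximum at $y_*$ is attained only at $\gamma$,
and let $y_N\to y_*$. Then $\partial\gamma=J-I$ for some pair $(J,I)$.
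Every limit point of $W_N(y_N)/\|W_N(y_N)\|$ has its only non-zero entry
at $(J,I)$.
\item Every $\gamma\in\Gamma$ has a boundary of the form $J-I$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:sym}, Lemma~\ref{lem:tropical} applies to $F_N$.
The basis $(e_j)$ identifies $\Z^b$ with $H$. We discard the members of
$\Gamma$ that are nowhere the only maximizer.
Proposition~\ref{prop:slice}, with $s=s_*$, gives points $s_N\to Z(y)$
for which $\|W_N(y_N)\|/\|F_N(s_N)\|$ is bounded above and below. This
proves (i).

Since $Z$ is a submersion, the points $y$ in (i) form an open dense set.
So the functions $u$ obtained from different base points agree on
overlaps.

In (ii) the same proposition gives $W_N(y_N)=F_N(s_N)+o(\|F_N(s_N)\|)$.
Let $\hat F$ be a limit point of $F_N(s_N)/\|F_N(s_N)\|$. Comparing (B)
with \eqref{eq:trop}, we obtain
\[
 e^{f(J-I)}\hat F_{JI}=e^{f(\partial\gamma)}\hat F_{JI}
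\]
for every $f\colon Y\to\C$, extended additively. So $\hat F_{JI}\ne0$
forces $\partial\gamma=J-I$, and (ii) follows because $\hat F\ne0$.

For (iii), each $\gamma\in\Gamma$ is the only maximizer near some point
$y(s)$ of the slice. We apply (ii) with that point as the base point.
\end{proof}

\subsection{Regular energies}\label{sec:regular}
Assume (G1)--(G3), and write $u(E)=u(y_E)$ on
$\operatorname{int}\DD\setminus\cE$. Locally
$u=\max_\Gamma\Re Z_\gamma$. The differences of members of $\Gamma$ are
balanced, by Theorem~\ref{thm:growth}(iii). By (G3) the maximum is
therefore attained only once, except on a locally finite union of
analytic arcs.

Let $E$ be a point where it is attained once, and let $E_N\to E$. Then
$y_{E_N,N}\to y_E$ in $\cX$, and Theorem~\ref{thm:growth} applies with
base point $y_E$. The eigenvectors of $S(0)$ and $S(1)$ have the form
$(1,z,\dots,z^{r-1})^T$, with distinct non-zero $z$ in each fibre. The
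first $d$ coordinates of the eigenvectors outside $I$ form an invertible
Vandermonde matrix. So the exterior product of the last $d$ coordinate
vectors has a non-zero $I$-component. Likewise, the last $d$ coordinates
of the eigenvectors in $J$ form an invertible matrix. By part (ii) of
the theorem, $|\Delta_N(E_N)|$ is therefore comparable to
$\|W_N(y_{E_N,N})\|$. Now \eqref{eq:det} gives
\begin{equation}\label{eq:pointwise}
 h\log|P_N(E_N)|\to\int_0^1\log|a_d(x)|\,dx+u(E).
\end{equation}

\subsection{Critical energies}
We must exclude an accumulation of infinitely many arcs at a point of
$\cE$. We call a set or a function \emph{definable} if it is definable
in the structure generated by the exponential function and the
restrictions of real-analytic functions to compact cubes. By \cite{DM},
every definable set is a finite disjoint union of connected
real-analytic cells.

\begin{lemma}\label{lem:critical}
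The function $u$ is definable on a punctured neighbourhood of each
$E_0\in\cE$.
\end{lemma}

\begin{proof}
Let $P_0$ be the critical point with value $E_0$. We consider families
$a+\sum s_iq_i$ with small $s$. Here each symbol $q_i$ is holomorphic
near $D_{R+2}$, vanishes at $P_0$, and has there a critical point of the
same kind as $a$. Then $P_0$ remains a non-degenerate critical point
with value $E_0$. The pencils are regular for $E\ne E_0$ near $E_0$.

\emph{Local form of the periods.} We use the Picard--Lefschetz formula
and its boundary version \cite{AGV}. If $P_0$ is interior, let
$\delta\in H$ be the vanishing cycle. Then $w=Z_\delta$ is holomorphic
in $(E,s)$, with a simple zero at $E=E_0$. The monodromy about $E_0$ is
$\gamma\mapsto\gamma+k(\gamma)\delta$, where $k$ is integer-valued and
$k(\delta)=0$.

If $P_0$ is a boundary point over $x_0\in\{0,1\}$, let $\delta$ be the
short path between the two points of $Y$ that merge. Then
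$Z_\delta=-\int_\delta(x-x_0)\,dz/z$ is $(E-E_0)^{3/2}$ times a
non-vanishing holomorphic function, and we put $w=Z_\delta^{2/3}$. The
monodromy is $\gamma\mapsto\gamma-k(\gamma)\delta$, with $k(\delta)=2$.

In the coordinates $(w,s)$ we write, in the two cases respectively,
\begin{equation}\label{eq:PL}
 Z_\gamma=f_\gamma(w,s)+k(\gamma)\frac{w\log w}{2\pi\ii},\qquad
 Z_\gamma=f_\gamma(w,s)+k(\gamma)\frac{w^{3/2}}2 .
\end{equation}
The functions $f_\gamma$ are single-valued and bounded, and hence
holomorphic at $w=0$. For fixed $w\ne0$, the difference
$Z(w,s)-Z(w,0)=f(w,s)-f(w,0)$ lies in
$\delta^\perp=\{e\in H^*:e(\delta)=0\}$.

\emph{Choice of the family.} We claim that the $q_i$ can be chosen so
that $\partial_sf(0,0)$ is an isomorphism onto $\delta^\perp$. At fixed
$w$ we have $\partial E/\partial s=O(w)$, while
$\partial_EZ_\gamma=O(\log|w|)$. The forms $q_i\,dx/(z\partial_za)$ are
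bounded near $P_0$ with respect to arclength. So we may let $w\to0$ in
Lemma~\ref{lem:variation}, and we obtain
\begin{equation}\label{eq:df}
 \partial_{s_i}f_\gamma(0,0)=-\int_{\gamma_0}\frac{q_i\,dx}{z\,\partial_za}.
\end{equation}
Here $\gamma_0$ is the limit of $\gamma$ on the curve $a=E_0$. Let
$\tilde X$ be the normalization of that curve, and let $\tilde Y$ be the
preimage of $Y\cup\{P_0\}$. The curve is obtained by collapsing $\delta$
to a point. By the exact sequence of a triple, $\gamma\mapsto\gamma_0$
embeds $H/\Z\delta$ in $H_1(\tilde X^\circ,\tilde Y;\Z)$.

As in Lemma~\ref{lem:variation}, every element of $\delta^\perp$ is
therefore represented by a logarithmic form on $\tilde X$. Subtract the
differential of a function that is zero on $\tilde Y$ and has suitable
jets. We may then assume that the form vanishes to second order over
$P_0$. It equals $-q\,dx/(z\partial_za)$, where $q$ vanishes to second
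order on each branch through $P_0$. So $z^dq$ descends to a section of
$\mathcal O(r)$ on the curve, and $q$ extends to a symbol as in
Lemma~\ref{lem:variation}. In the interior case the two branches are
transversal, so $dq(P_0)=0$. In the boundary case the branch is tangent
to the fibre, so $\partial_zq(P_0)=0$. This proves the claim.

\emph{Finiteness modulo $\delta$.} Work in one of the half-disks
$\pm\Im w>0$. Call $\gamma$ \emph{active} if it is the only maximizer at
some point $(w,0)$ of the half-disk. Such points are dense, so $u(w,0)$
is locally the maximum over finitely many active classes.

By the claim, $e=f(w,s)-f(w,0)$ can replace $s$ as a coordinate. It
ranges over a ball in $\delta^\perp$ whose radius does not depend on
$w$. For fixed $w\ne0$ all periods are affine in $e$, so $u$ is convex
in $e$ by Theorem~\ref{thm:growth}. Moreover, $u$ is uniformly bounded,
since $S^{\pm1}$ are uniformly bounded on $[0,1]$. Its slopes at $e=0$
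are therefore bounded. That is, $|\Re e(\gamma)|\le C|e|$ for all
$e\in\delta^\perp$ and all active $\gamma$. Hence the active classes lie
in finitely many cosets $\gamma_j+\Z\delta$.

\emph{The multiples of $\delta$.} Let $\gamma=\gamma_j+n\delta$ be
active. In the boundary case $\partial\delta\ne0$, so
Theorem~\ref{thm:growth}(iii) bounds $n$. In the interior case put $s=0$
and restrict $u$ to a horizontal line in the half-disk. By
\eqref{eq:PL}, the second derivative of $\Re Z_\gamma$ along this line
does not depend on $n$, and it is at least
\[
 -C\bigl(1+|\Im w|/|w|^2\bigr).
\]
The integral of this expression along the line is bounded independently
of $\Im w$. So $u$ becomes convex on the line after we add a function
with uniformly bounded derivative. Since $u$ is bounded, its derivative
along the line is uniformly bounded in a smaller half-disk. Where
$\gamma$ is the only maximizer, this derivative equals
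\[
 \Re\partial_wf_{\gamma_j}+k(\gamma_j)\frac{\arg w}{2\pi}+n .
\]
So $n$ is bounded in this case as well.

Thus only finitely many classes are active near $E_0$. Their functions
$\Re Z_\gamma$ are definable, by \eqref{eq:PL}. The set where these
functions take distinct values is dense and has finitely many
components, and on each component $u$ equals one of them. Since $u$ is
continuous on the punctured disk, it is definable there.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Along a weakly convergent subsequence of $\mu_N(a)$, the potentials
$h\log|P_N|$ converge in $L^1_{\rm loc}$ to the potential of the limit.
By \eqref{eq:pointwise}, all subsequential limits have the same
potential almost everywhere in $\DD$. They are supported in the interior
of $\DD$, so they coincide. Both sides of \eqref{eq:main} are
subharmonic and agree almost everywhere, and hence everywhere. This
proves the convergence and (2).

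If two classes attain the maximum at a point, then $\Pot\mu$ is not
harmonic near it. Otherwise the minimum principle would make their
functions $\Re Z_\gamma$ identical, contrary to (G3). So
$\supp\mu\setminus\cE$ is exactly the set where the maximum is attained
more than once. Now \eqref{eq:pointwise}, which holds for all sequences
$E_N\to E$, gives (3) in the interior of $\DD$. Outside a disk
containing all eigenvalues, (3) follows from weak convergence.

Finally, $u$ is definable near every point of the compact set
$\supp\mu$, by (2) and Lemma~\ref{lem:critical}. So is the set of points
near which $u$ is not harmonic. Thus $\supp\mu$ is definable and has
empty interior. Its cell decomposition gives (1).
\end{proof}

\begin{corollary}\label{cor:compact}
Assume \textup{(G1)--(G3)} and the following condition.
\begin{enumerate}
\item[(G4)] At each $E_0\in\cE$, the function $f_\beta$ in
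\eqref{eq:PL} satisfies $\Re f_\beta(0,0)\ne0$ for all
$\beta\in H\setminus\mathbb Q\delta$.
\end{enumerate}
Then $\supp\mu$ is a finite union of points and compact real-analytic
arcs.
\end{corollary}

\begin{proof}
Near a point outside $\cE$, the support is a union of finitely many
half-branches of zero sets of harmonic functions. These are analytic up
to that point.

Near $E_0\in\cE$, the function $u$ is a continuous selection from
finitely many functions $\Re Z_\gamma$ on a slit disk, and each of them
tends to $\Re f_\gamma(0,0)$ at $E_0$. By connectedness, the classes
that are active arbitrarily close to $E_0$ have the same limit. By (G4)
they differ by multiples of $\delta$, and so do their continuations
across the slit. Hence $u$ is a single harmonic function in each sector
cut out by $\Re Z_\delta=0$. So the support near $E_0$, apart from $E_0$
itself, consists of at most three straight rays in the coordinate $w$.
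\end{proof}

\begin{remark}[Other sampling rules]
The sampling entered only through \eqref{eq:det} and the convergence
$y_{E,N}\to y_E$. So the limit is the same if row $k$ samples $a_j$ at
$kh+\varepsilon_{j,N}$, where $\varepsilon_{j,N}\to0$. Under
(G1)--(G3), this confirms the expectation in \cite[\S1.3]{Sh} that the
left-endpoint rule gives the same limit.
\end{remark}

\section{Generic symbols and Schr\"odinger operators}\label{sec:generic}

\subsection{Polynomial symbols}
Let the $a_j$ be polynomials of degree at most $m\ge1$, and let
$a_{j,m}$ be the coefficient of $x^m$ in $a_j$. Suppose that the binary
form $\sum_ja_{j,m}z^{j+d}$ has $r$ distinct roots in $\PP$. Suppose
also that the zeros of $a_da_{-d}$ are simple and lie off $[0,1]$.

Then (G1) holds for every $\DD$, with $c=R^{-m}$ and $R$ large. Indeed,
on $|x|=R$ the pencils $y_E(x)$ lie within $O(1/R)$ of a fixed circle of
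simple pencils, and we take for $\cK$ a small neighbourhood of that
circle. For the same reason there are no branch points in $|x|\ge R$.
Condition (A3) holds because $S$ does not depend on $c$.

We choose $\DD$ to contain all critical values in its interior. The
curve $X^\circ$ is then a deformation retract of the algebraic curve
$\{a=E\}\subset\C\times\C^*$. So the groups $H$ and the periods are
defined over all of $\C\setminus\cE$.

\begin{lemma}\label{lem:invariant}
Let $a$ be as above and assume \textup{(G2)}. If $\beta$ is balanced and
$\Re Z_\beta$ vanishes on an open set of energies, then $\beta$ is
invariant under monodromy and $\partial\beta=0$.
\end{lemma}

\begin{proof}
The function $Z_\beta$ is constant, and it stays constant under
continuation. By \eqref{eq:PL}, $k(\beta)=0$ at every critical value and
along every path of approach. This proves the invariance. At a boundary
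critical value, $k(\beta)$ is the difference of the coefficients of
$\partial\beta$ at the two merging points. The monodromy groups of the
coverings $a(0,\cdot),a(1,\cdot)\colon\C^*\to\C$ are transitive, and
they are generated by these transpositions. So $\partial\beta$ is
constant on each of $Y_0$ and $Y_1$. Since $\beta$ is balanced,
$\partial\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(2)]
Apply Sard's theorem to the perturbations $a+c_1x+c_2z$. For almost
every symbol, all critical points are non-degenerate and none is of both
kinds. The difference of the critical values at $P\ne P'$ has derivative
$q(P)-q(P')$ in the direction $q$, and this is non-zero for $q=x$ or
$q=z$. So (G2) fails only on a null set. That set is constructible, so
it lies in a proper algebraic subset.

Hence there is an open set $\mathcal P$ of full measure on which the
assumptions of Lemma~\ref{lem:invariant} hold, $a_{\pm d,m}\ne0$ and
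$0\notin\cE$. Suppose that $\beta$ is balanced and that $\Re Z_\beta(0)$
vanishes on an open subset of $\mathcal P$. Changing $E$ amounts to
changing the constant term of $a$, so $\beta$ is a closed cycle by
Lemma~\ref{lem:invariant}. Since $Z_\beta(0)$ is constant on that
subset,
\[
 \int_\beta\frac{x^kz^j\,dx}{z\,\partial_za}=0,
 \qquad0\le k<m,\quad|j|\le d .
\]
The closure of $\{a=0\}$ in $\PP\times\PP$ is smooth of genus
$(m-1)(r-1)$, and $2m+r$ of its points lie outside $\C\times\C^*$. The
$m(r+1)$ forms above are independent and have at most simple poles at
these points. They span all such forms, since
$(m-1)(r-1)+2m+r-1=m(r+1)$. Such forms and their complex conjugates span
the first cohomology of the punctured curve. As $\beta$ is real, it
follows that $\beta=0$.

So for each balanced $\beta\ne0$ the equation $\Re Z_\beta(0)=0$ defines
locally a proper real-analytic subset of $\mathcal P$. The union of
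these countably many sets is meagre and null. Outside it (G3) holds, by
continuation in the connected set $\C\setminus\cE$. The Main Theorem
applies.
\end{proof}

\subsection{Polynomial potentials}
\begin{proof}[Proof of Theorem~\ref{thm:schr} for polynomials]
The leading form is $v_mz$, with the distinct roots $0$ and $\infty$,
and $a_{\pm1}=\alpha$. So (G1) holds. The critical points are
$(c,\pm1)$, with $c$ as in (i), and (i) gives (G2).

Let $\beta$ be a balanced class for which $\Re Z_\beta$ vanishes on an
open set. By Lemma~\ref{lem:invariant} it is an invariant closed cycle
on the curve $\zeta^2=(E-V(x))^2-4\alpha^2$. The integrals
$\int_\beta x^k\,dx/\zeta$, $0\le k\le m-2$, are single-valued in $E$.
They grow at most logarithmically at $\cE$, so they are entire. For
large $E$ substitute $x=E^{1/m}t$. In the $t$-plane the branch points
approach the roots of $v_mt^m=1$ in pairs, with gaps of order $1/|E|$.
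So the integrals are $O(|E|^{(k+1)/m-1}\log|E|)$, and by Liouville's
theorem they vanish.

The forms $x^k\,dx/\zeta$ span the holomorphic forms on the compactified
curve. Hence the real class $\beta$ is homologous to zero there. It is
therefore a multiple of the loop about one of the two points at
infinity. On that loop we may take
$z=\alpha^{-1}(E-V)(1+O(x^{-2m}))$. By \eqref{eq:Z}, its period is
$-2\pi\ii$ times the sum of the roots of $V-E$, that is,
$2\pi\ii v_{m-1}/v_m$. By (ii) this number has a non-zero real part. So
$\beta=0$, and (G3) holds.
\end{proof}

\subsection{Entire symbols}
\begin{proof}[Proof of Theorem~\ref{thm:generic}(1) and of the rest of
Theorem~\ref{thm:schr}]
The polynomial symbols found above are dense among entire symbols. Take
a countable dense family of them, and let $a$ be a member. Conditions
(G1) and (G2) are open under uniform perturbation on $D_{R+2}$. By (G3)
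there is $E_1\in\DD\setminus\cE$ with $\Re Z_\beta(E_1)\ne0$ for all
balanced $\beta\ne0$. Choose a convex neighbourhood $\mathcal U_a$ of
$a$ among entire symbols on which (G1) and (G2) hold and $E_1$ stays
regular.

For each such $\beta$, the function $\Re Z_\beta(E_1)$ is continuous on
$\mathcal U_a$, real-analytic on segments, and non-zero at $a$. Its zero
set is therefore closed and nowhere dense. So (G3) holds on a residual
subset of $\mathcal U_a$. The union of the $\mathcal U_a$ is open and
dense, so the Main Theorem applies to a residual set of entire symbols.
The same argument within the symbols \eqref{eq:schr} completes the proof
of Theorem~\ref{thm:schr}, because the polynomials satisfying (i) and
(ii) are dense.

It remains to arrange (G4) for general entire symbols. The number
$f_\beta(0,0)$ is the period of the limiting cycle on the critical
curve, so it is continuous on $\mathcal U_a$. Let
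$\beta\notin\mathbb Q\delta$. At every symbol of $\mathcal U_a$, the
proof of Lemma~\ref{lem:critical} gives a direction $q$ for which
\eqref{eq:df} is non-zero. We can approximate $q$ by polynomial symbols
with the same vanishing at $P_0$. So the zero set of $\Re f_\beta(0,0)$
is nowhere dense, and (G4) holds on a residual set. Now
Corollary~\ref{cor:compact} and \eqref{eq:MB} finish the proof.
\end{proof}

\section{Open questions}\label{sec:open}
Our argument shows that the set $\Gamma$ in \eqref{eq:main} is finite,
but it gives no rule for listing its members. Such a rule is known in
the monotone Schr\"odinger case \cite{Sh}. In general one expects it to
come from a difference analogue of the networks of \cite{GMN}.

Resonant symbols are not covered. For example, condition (ii) of
Theorem~\ref{thm:schr} excludes purely imaginary polynomial potentials.
We do not know whether convergence can fail for a polynomial potential.

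Finally, the large radius $R$ is needed in Proposition~\ref{prop:inf},
both to make the shift a small perturbation and to make the truncation
error negligible. For generic symbols that are only piecewise analytic,
or holomorphic only near $[0,1]$, the conjecture remains open.

\end{document}
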